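\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\intR}{\int_{-\infty}^{\infty}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The second moment at special points]{The second moment of $GL(3)\times GL(2)$ $L$-functions at special points, via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a fixed Hecke--Maass cusp form for $SL(3,\mz)$, and let $u_j$ be the Hecke--Maass cusp forms for $SL(2,\mz)$. Young proved that the second moment of $L(u_j\times\phi,\frac12+it_j)$ over $t_j\le T$ is $O(T^{2+\varepsilon})$. We give a short proof in which this estimate comes from Bessel's inequality and the boundedness of $\phi$. It uses no approximate functional equation, trace formula, large sieve, or Voronoi formula. With harmonic weights it gives $O(T^2\log^2T)$.
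\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Rankin--Selberg $L$-functions $L(u_j\times\phi,s)$, where $\phi$ is a fixed cusp form for $SL(3,\mz)$ and $u_j$ is a varying cusp form for $SL(2,\mz)$ with Laplace eigenvalue $\frac14+t_j^2$. At $s=\frac12+it_j$, three of the six gamma factors cease to depend on $t_j$, and the conductor falls from $t_j^6$ to $t_j^3$. Answering a question of Venkatesh, Young \cite{Y} showed that the second moment at these points obeys the bound predicted by the Lindel\"of hypothesis. More direct proofs, which also cover short intervals, have since been found by Qi \cite{Qi} and by L.~Li \cite{LLi}. All three proofs replace the $L$-values by Dirichlet polynomials and estimate these with a refined spectral large sieve.

We work instead with the integral representation of the $L$-function. Consider
\begin{equation}\label{eq:idea}
h\longmapsto \phi\left(\begin{pmatrix}h&0\\0&1\end{pmatrix}
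\begin{pmatrix}1&0&-T/\pi\\0&1&0\\0&0&1\end{pmatrix}\right),
\qquad h\in GL(2,\mr).
\end{equation}
This function is bounded independently of $T$, because $\phi$ is bounded. We show that, after a fixed smoothing, it has a spectral coefficient of size about $T^{-1}|L(u_j\times\phi,\frac12+it_j)|$ for each $t_j\in(T,2T]$. Bessel's inequality then gives the theorem.

The appearance of the special points can be explained in the spirit of the orbit method \cite{NV}. Conjugating a bounded $3\times3$ matrix by the unipotent matrix in \eqref{eq:idea} changes its upper left $2\times2$ block by a matrix of rank one. The new block typically has one eigenvalue of size $T$ and one bounded eigenvalue. This matches the parameters $(2t_j,0)$ of $u_j\otimes|\det|^{it_j}$. This remark is motivation only and is not used below.

\section{Notation}

Our normalizations on $GL(3)$ are those of \cite{Go}, and $e(x)=e^{2\pi ix}$. Let $\Gamma=SL(2,\mz)$ and $G=SL(2,\mr)$, and let $H$ be the group of real $2\times 2$ matrices of positive determinant. Put
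\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
\bw(u)=\begin{pmatrix}0&-1\\1&u\end{pmatrix},
\]
and $\Gamma_\infty=\bn(\mz)$. Each $h\in GL(2,\mr)$ with $h_{21}\ne0$ is uniquely of the form
\begin{equation}\label{eq:coords}
h=z\,\bn(x)\ba(y)\bw(u)=z\begin{pmatrix}x&xu-y\\1&u\end{pmatrix},\qquad y,z\neq 0,
\end{equation}
and $\det h=z^2y$. On $H$ we use the Haar measure
\[
dh=\frac{dh_{11}\,dh_{12}\,dh_{21}\,dh_{22}}{(\det h)^2}=\frac{dx\,dy\,du\,dz}{y^2|z|}.
\]
Writing $h=\delta g$ with $\delta>0$ and $g\in G$, we normalize $dg$ by $dh=dg\,d\delta/\delta$. For $h\in GL(2,\mr)$ and a column vector $v\in\mr^2$, set
\[
[h,v]=\begin{pmatrix}h&v\\0&1\end{pmatrix}\in GL(3,\mr),\qquad [h]=[h,0].
\]

Let $U$ be the group of upper triangular unipotent $3\times3$ matrices. Any smooth cuspidal function $\Phi$ on $SL(3,\mz)\backslash GL(3,\mr)$ has the expansion
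\begin{equation}\label{eq:expansion}
\Phi(p)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ \sum_{m\ge1}\ \sum_{n\ne0}\Phi_{m,n}([\gamma]p),
\end{equation}
where
\[
\Phi_{m,n}(p)=\int_{U(\mz)\backslash U(\mr)}\Phi(\bu p)\,e(-n\bu_{12}-m\bu_{23})\,d\bu;
\]
see \cite[\S5.3]{Go}. No eigenfunction property is needed here. One expands $\Phi([I,v]p)$ in a Fourier series in $v$, writes each nonzero frequency as $(0,m)\gamma$, and expands again in $\bu_{12}$. Cuspidality removes the zero frequency both times.

Fix a Hecke--Maass cusp form $\phi$ for $SL(3,\mz)$, viewed as a function on $GL(3,\mr)$ that is right invariant under $O(3)$ and the scalars. Its Fourier coefficients, with $A(1,1)=1$, are given by
\begin{equation}\label{eq:A}
\phi_{m,n}(p)=\frac{A(m,n)}{m|n|}\,W([m\ba(n)]p),\qquad W=\phi_{1,1},
\end{equation}
and satisfy the trivial bound $A(m,n)\ll m|n|$ \cite[\S6.2]{Go}. The Whittaker function $W$ is smooth, bounded and not identically zero, and
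\begin{equation}\label{eq:W}
W([\bn(x)h,v])=e(x+v_2)\,W([h]).
\end{equation}
The only estimate we need for $\phi$ is that, for any nonzero row vector $k\in\mz^3$,
\begin{equation}\label{eq:decay}
\phi(p)\ll\min\bigl(1,\ |kp|\,|\det p|^{-1/3}\bigr).
\end{equation}
To see this, we may assume by invariance that $p=\bu\,\mathrm{diag}(y_1y_2,y_1,1)$ lies in the Siegel set $y_1,y_2\ge\sqrt3/2$. The first nonzero coordinate of $k$ shows that $|kp|\ge3/4$, and the rapid decay of cusp forms gives $\phi(p)\ll(y_1^2y_2)^{-1/3}\ll1$.

Let $(u_j)$ be an orthonormal Hecke eigenbasis of the Maass cusp forms for $\Gamma$. The spectral parameters $t_j$ are real, and we take them positive. Write
\[
u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),
\]
so that $\rho_j(n)=\rho_j(1)\lambda_j(n)$ for $n\ge1$, with real Hecke eigenvalues $\lambda_j(n)$. By \cite[Theorem 2]{Iw}, the harmonic weights satisfy
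\begin{equation}\label{eq:alpha}
\alpha_j:=\frac{|\rho_j(1)|^2}{\cosh(\pi t_j)}\gg t_j^{-\varepsilon}.
\end{equation}
Finally, $L(u_j\times\phi,s)$ is the entire function \cite[\S12.3]{Go} given for large $\mathrm{Re}(s)$ by
\begin{equation}\label{eq:L}
L(u_j\times\phi,s)=\sum_{m,n\ge1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^s}.
\end{equation}

\section{Main result}

\begin{theorem}\label{thm:main}
For $T\ge2$,
\begin{equation}\label{eq:weighted}
\sum_{t_j\le T}\alpha_j\,|L(u_j\times\phi,\tfrac12+it_j)|^2\ll T^2\log^2T.
\end{equation}
Consequently, for every $\varepsilon>0$,
\begin{equation}\label{eq:young}
\sum_{t_j\le T}|L(u_j\times\phi,\tfrac12+it_j)|^2\ll T^{2+\varepsilon}.
\end{equation}
\end{theorem}

The bound \eqref{eq:young} is the main theorem of Young \cite[Theorem 3.1]{Y}. Both parities of $u_j$ are included, and $\phi$ need not be self-dual or tempered.

Young's proof combines an approximate functional equation, Luo's analysis \cite{Luo} of the Kuznetsov formula, Poisson summation, a hybrid large sieve, and the $GL(3)$ Voronoi formula. Qi \cite{Qi} removed the Poisson summation by a new study of the Bessel transform in the Kuznetsov formula. L.~Li \cite{LLi} starts from Qi's large sieve and replaces the Voronoi formula by a mean value estimate for the Dirichlet twists of $L(\phi,s)$. The proof below uses none of these tools, and no average bound for $A(m,n)$. It consists of one unfolding, one application of Bessel's inequality, and two oscillatory integrals in one variable.

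The earlier methods do give other results that we do not recover. These include the short interval and higher rank estimates of \cite{CL,Qi,LLi}. They also include Young's companion bound for the sixth moment of $L(u_j,\frac12+it_j)$, for which $\phi$ would have to be an Eisenstein series and \eqref{eq:decay} would fail.

The general ideas that we use are known. The integral representation is that of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}. Combining Bessel's inequality with well-chosen test vectors is the method of Bernstein and Reznikov \cite{BR}. The closest precedents on $GL(3)\times GL(2)$ are due to X.~Li and Young \cite[Theorem 5.1]{LY}, who express the norm of $h\mapsto\phi([h])$ as a second moment by Parseval's formula, and to Frahm and Su \cite{FS}, who apply the method of \cite{BR} to these periods. Unipotent translates are a familiar device for $GL(2)\times GL(1)$; see \cite{Sa,MV}. Lemma \ref{lem:kirillov} is a special case of Jacquet's theorem on the Kirillov model \cite{Ja}, for which we give a direct proof. The vectors of Section \ref{sec:gl2} are modeled on the analytic newvectors of \cite{JN}. What appears to be new is the observation that \eqref{eq:idea} detects the special points, together with the computation that proves it.

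Implied constants may depend on $\phi$, on $\varepsilon$, and on the cutoff functions fixed below, but never on $T$ or $j$.

\section{Reduction to a period integral}

For a function $F$ on $\Gamma\backslash H$ and $\delta>0$, let $F_\delta$ be the function $g\mapsto F(\delta g)$ on $\Gamma\backslash G$. Inner products and norms in this section are those of $L^2(\Gamma\backslash G)$.

\begin{proposition}\label{prop:period}
Let $T$ be sufficiently large. There are a continuous function $F$ on $\Gamma\backslash H$ and functions $\psi_j\in L^2(\Gamma\backslash G)$, for $T<t_j\le2T$, with the following properties.
\begin{enumerate}
\item[(i)] $F(\delta g)\ll\min(1,T\delta^{1/3})$ uniformly in $g\in G$, and $F_\delta=0$ for $\delta>6$.
\item[(ii)] The $\psi_j$ are pairwise orthogonal, and $\|\psi_j\|\ll1$.
\item[(iii)] We have
\[
\left|\int_0^\infty\langle F_\delta,\psi_j\rangle\,\delta^{2it_j}\frac{d\delta}{\delta}\right|
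\asymp\frac{\alpha_j^{1/2}}{T}\,|L(u_j\times\phi,\tfrac12+it_j)|.
\]
\end{enumerate}
\end{proposition}

We construct $F$ in Section \ref{sec:gl3} and $\psi_j$ in Section \ref{sec:gl2}, and we verify (iii) in Section \ref{sec:unfold}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply (iii) and Minkowski's integral inequality, and then (ii) and Bessel's inequality. This gives
\begin{align*}
\frac1T\Bigl(\sum_{T<t_j\le2T}\alpha_j|L(u_j\times\phi,\tfrac12+it_j)|^2\Bigr)^{1/2}
&\ll\int_0^\infty\Bigl(\sum_{T<t_j\le2T}|\langle F_\delta,\psi_j\rangle|^2\Bigr)^{1/2}\frac{d\delta}\delta\\
&\ll\int_0^\infty\|F_\delta\|\,\frac{d\delta}\delta.
\end{align*}
Since $\Gamma\backslash G$ has finite volume, (i) shows that the last integral is
\[
\ll\int_0^6\min(1,T\delta^{1/3})\frac{d\delta}{\delta}\ll\log T.
\]
Summing over dyadic intervals proves \eqref{eq:weighted}, as the finitely many small $t_j$ contribute $O(1)$. Then \eqref{eq:young} follows from \eqref{eq:alpha}.
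\end{proof}

\section{The $GL(3)$ weight function}\label{sec:gl3}

We first smooth $\phi$, independently of $T$, so that its Whittaker function becomes a product of bump functions. Fix a smooth function $\beta\ge0$ on $\mr$ that is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$.

\begin{lemma}\label{lem:kirillov}
There are a smooth nonzero function $\beta_0\ge0$ supported in $[\frac12,3]$, and a Schwartz function $\xi(v,q)$ on $\mr^2\times M_2(\mr)$ supported where $q\in H$ and $\det q\asymp1$, such that for all $h\in GL(2,\mr)$
\begin{equation}\label{eq:kirillov}
\int_H\int_{\mr^2}W([hq,hv])\,\xi(v,q)\,dv\,dq=e(x)\beta_0(y)\beta(z)\beta(u).
\end{equation}
Here $x,y,z,u$ are the coordinates \eqref{eq:coords} of $h$, and the right side is read as $0$ if $h_{21}=0$.
\end{lemma}

\begin{proof}
We apply Fourier inversion twice, first in $y$ and then in the bottom row of $h$.

By the Iwasawa decomposition, $W([q])\ne0$ for some positive diagonal matrix $q$. We may therefore choose $\mu_0\in C_c^\infty(H)$ so that the smooth function
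\[
\omega(y)=\int_HW([\ba(y)q])\,\mu_0(q)\,dq\qquad(y\neq0)
\]
is nonzero at $y=1$. Choose $\beta_0$ supported so near $1$ that $\omega$ has no zero on its support. Then $\beta_0/\omega\in C_c^\infty(\mr)$, so $\beta_0(y)/\omega(y)=\intR\kappa(b)e(by)\,db$ for a Schwartz function $\kappa$. Put
\[
\mu(q)=\intR\kappa(b)\,\mu_0(\bn(-b)q)\,db.
\]
The integrand vanishes unless $q\in H$, $\det q\asymp1$ and $\|q\|\ll1+|b|$, and each derivative in $q$ costs a factor $O(1+|b|)$. Hence $\mu$ is a Schwartz function on $M_2(\mr)$. Since $\ba(y)\bn(b)=\bn(by)\ba(y)$, \eqref{eq:W} gives
\begin{equation}\label{eq:mu}
\int_HW([\ba(y)q])\,\mu(q)\,dq=\omega(y)\intR\kappa(b)e(by)\,db=\beta_0(y)\qquad(y\ne0).
\end{equation}

For a row vector $r=(z,zu)$ with $z\ne0$, put
\[
\Xi(r,q)=\beta(z)\beta(u)\,\mu(z\bw(u)q),
\]
and put $\Xi(r,q)=0$ if $r_1=0$. This is a Schwartz function, compactly supported in $r$ and supported where $\det q\asymp1$. Define $\xi$ by $\Xi(r,q)=\int_{\mr^2}\xi(v,q)e(rv)\,dv$.

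Now let $r$ be the bottom row of $h$. By \eqref{eq:W} we have $W([hq,hv])=e(rv)W([hq])$, so the left side of \eqref{eq:kirillov} is $\int_HW([hq])\,\Xi(r,q)\,dq$. This vanishes if $h_{21}=0$. Otherwise $r=(z,zu)$, and it equals
\[
e(x)\beta(z)\beta(u)\int_HW([\ba(y)\,z\bw(u)q])\,\mu(z\bw(u)q)\,dq.
\]
By the invariance of $dq$ and \eqref{eq:mu}, the last integral is $\beta_0(y)$.
\end{proof}

Let $v_T$ be the column vector with entries $-T/\pi$ and $0$, and define
\begin{equation}\label{eq:Fdef}
\Phi(p)=\int_H\int_{\mr^2}\phi\bigl(p\,[q,v+v_T]\bigr)\,\xi(v,q)\,dv\,dq,
\qquad F(h)=\Phi([h]).
\end{equation}
The function $\Phi$ is smooth, since $\xi$ is Schwartz and the Lie derivatives of a cusp form are bounded. It inherits left $SL(3,\mz)$-invariance and cuspidality from $\phi$. Note that $[h][q,v]=[hq,hv]$, and that replacing $v$ by $v+v_T$ multiplies $W([hq,hv])$ by $e^{-2iTh_{21}}$. Thus Fubini's theorem, \eqref{eq:A} and Lemma \ref{lem:kirillov} give
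\[
\Phi_{m,n}([h])=\frac{A(m,n)}{m|n|}V(m\ba(n)h),\qquad
V(h):=e(x)\,e^{-2iTz}\beta_0(y)\beta(z)\beta(u).
\]
As $V$ vanishes on matrices of negative determinant, \eqref{eq:expansion} becomes
\begin{equation}\label{eq:Fseries}
F(h)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ \sum_{m,n\ge1}\frac{A(m,n)}{mn}\,V(m\ba(n)\gamma h),\qquad h\in H.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:period}(i)]
Let $h=\delta g$, so that $\det h=\delta^2$. On the support of $V$ the determinant $z^2y$ is at most $27$. Hence every term of \eqref{eq:Fseries} vanishes if $\delta>6$.

By Minkowski's theorem there is a nonzero row vector $l\in\mz^2$ with $|lh|\ll\delta$. We apply \eqref{eq:decay} with $k=(l,0)$ and $p=[hq,h(v+v_T)]$, where $(v,q)$ lies in the support of $\xi$. Here $kp=(lhq,\,lh(v+v_T))$ and $\det p\asymp\delta^2$, so
\[
\phi(p)\ll\min\bigl(1,\ \delta^{1/3}(\|q\|+|v|+T)\bigr).
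\]
Integrating against $|\xi|$ in \eqref{eq:Fdef} gives (i).
\end{proof}

\section{The $GL(2)$ weight function}\label{sec:gl2}

\subsection{The principal series}
For real $t$, let $\mathcal I(t)$ be the space of functions on $H$ of the form
\[
f(h)=(\det h)^{\frac12+it}f_0(h_{11},h_{12}),
\]
where $f_0$ is smooth on $\mr^2\setminus\{0\}$ and $f_0(cr)=|c|^{-1-2it}f_0(r)$ for real $c\ne0$. Give it the norm $\|f\|^2=\intR|f_0(1,x)|^2dx$, and let $G$ act by right translation. This is the space of smooth vectors of an irreducible unitary representation. The choice $f_0(r)=|r|^{-1-2it}$ gives its $SO(2)$-invariant vector $f^\circ$.

We use the standard correspondence between Maass forms and representations \cite[Chapter 2 and \S3.2]{Bu}. For each $j$ there is a $G$-equivariant isometry
\[
\iota_j:\mathcal I(t_j)\longrightarrow L^2(\Gamma\backslash G)
\]
that takes $f^\circ$ to $g\mapsto u_j(g\cdot i)$; both have norm $\sqrt\pi$. Its image consists of smooth bounded functions, and the images for different $j$ are orthogonal. We extend these functions to $H$ by invariance under the scalars.

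Their Fourier coefficients are expressed by the Jacquet integral
\[
J_f(h)=\intR f(\bn(x)h)\,e(-x)\,dx.
\]
This converges as an improper integral, and absolutely after one integration by parts. For $f\in\mathcal I(t_j)$ and $n\ge1$ we have
\begin{equation}\label{eq:coeff}
\int_0^1(\iota_jf)(\bn(x)h)\,e(-nx)\,dx=c_j\frac{\lambda_j(n)}{\sqrt n}J_f(\ba(n)h),
\qquad |c_j|^2=\frac{\alpha_j}4.
\end{equation}
Indeed, by \cite[8.432.5]{GR},
\[
J_{f^\circ}(\ba(y))=\intR\Bigl(\frac y{x^2+y^2}\Bigr)^{\frac12+it}e(-x)\,dx
=\frac{2\pi^{\frac12+it}}{\Gamma(\frac12+it)}\sqrt y\,K_{it}(2\pi y).
\]
So \eqref{eq:coeff} holds for $f^\circ$ with $c_j=\frac12\pi^{-\frac12-it_j}\Gamma(\frac12+it_j)\rho_j(1)$, and hence for all translates of $f^\circ$. By irreducibility, these translates span a dense subspace of $\mathcal I(t_j)$ in the $C^\infty$ topology. Both sides of \eqref{eq:coeff} are continuous in that topology, the left by Sobolev's inequality and the right by the integration by parts just mentioned. This proves \eqref{eq:coeff} in general.

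\subsection{The test vector}
Fix $\eta\in C_c^\infty(\mr)$ equal to $1$ on $[-6,6]$. Let $f_t\in\mathcal I(t)$ correspond to
\[
f_0(r_1,r_2)=|r_1|^{-1-2it}\,\eta(r_2/r_1),
\]
extended by zero to $r_1=0$, and put $\psi_j=\iota_jf_{t_j}$. The $\psi_j$ are pairwise orthogonal and have norm $\|\eta\|_{L^2(\mr)}$. This proves Proposition \ref{prop:period}(ii). Write $J_t$ for the Jacquet integral of $f_t$.

\begin{lemma}\label{lem:jacquet}
Uniformly for $t\ge1$ and $y,u\in[\frac12,3]$,
\[
J_t(\ba(y)\bw(u))=y^{\frac12+it}\bigl(\theta(t)+O(t^{-1})\bigr),
\]
where $\theta(t)=2(2\pi)^{2it}\Gamma(-2it)\cosh(\pi t)$. Moreover $|\theta(t)|\asymp t^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:coords}, $J_t(\ba(y)\bw(u))=y^{\frac12+it}M(-2it)$, where
\[
M(s)=\intR|x|^{s-1}\,\eta(u-y/x)\,e(-x)\,dx.
\]
The factor $\eta(u-y/x)$ vanishes on a fixed neighborhood of $x=0$ and equals $1$ for $|x|\ge1$. In particular $M(s)$ is holomorphic for $\mathrm{Re}(s)<1$. Also, the function $E(x)=(1-\eta(u-y/x))e(-x)$ is smooth and supported in $[-1,1]$, with $E'(x)\ll1$.

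Let $0<\mathrm{Re}(s)<1$, and write the integrand of $M(s)$ as $|x|^{s-1}(e(-x)-E(x))$. Evaluating the first term by \cite[3.761.9]{GR} and integrating the second by parts, we get
\[
M(s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2+\frac1s\int_{-1}^1\mathrm{sgn}(x)|x|^sE'(x)\,dx.
\]
Letting $s\to-2it$ gives $M(-2it)=\theta(t)+O(t^{-1})$. Finally, the identity $|\Gamma(2it)|^2=\pi/(2t\sinh2\pi t)$ gives $|\theta(t)|^2=\pi\coth(\pi t)/t$.
\end{proof}

\section{Proof of Proposition \ref{prop:period}}\label{sec:unfold}

Only (iii) remains. Consider
\[
P_j(s)=\int_{\Gamma\backslash H}F(h)\,\overline{\psi_j(h)}\,(\det h)^{s-\frac12}\,dh
=\int_0^\infty\langle F_\delta,\psi_j\rangle\,\delta^{2s-1}\frac{d\delta}\delta.
\]
By (i), this converges absolutely and is holomorphic for $\mathrm{Re}(s)>\frac13$. The integral in (iii) is $P_j(\frac12+it_j)$.

\subsection{Unfolding}
Let $\mathrm{Re}(s)$ be large. We insert \eqref{eq:Fseries} and unfold to $\Gamma_\infty\backslash H$, which is the region $0\le x<1$ in the coordinates \eqref{eq:coords}. Everything converges absolutely, because $\psi_j$ is bounded and $A(m,n)\ll mn$. If $h$ has coordinates $(x,y,z,u)$, then $m\ba(n)h$ has coordinates $(nx,ny,mz,u)$. So the $x$-integral in the term $(m,n)$ is, by \eqref{eq:coeff},
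\[
\int_0^1e(nx)\,\overline{\psi_j(\bn(x)\ba(y)\bw(u))}\,dx
=\overline{c_j}\,\frac{\lambda_j(n)}{\sqrt n}\,\overline{J_{t_j}(\ba(ny)\bw(u))}.
\]
The substitutions $y\to y/n$ and $z\to z/m$ now remove $m$ and $n$ from the integral and produce a factor $n(m^2n)^{\frac12-s}$. Since
\[
\frac{A(m,n)}{mn}\cdot\frac{\lambda_j(n)}{\sqrt n}\cdot n(m^2n)^{\frac12-s}
=\frac{A(m,n)\lambda_j(n)}{(m^2n)^s},
\]
we obtain from \eqref{eq:L} that
\begin{equation}\label{eq:unfolded}
P_j(s)=\overline{c_j}\,L(u_j\times\phi,s)\,Y_j(s)\,Z(s),
\end{equation}
where
\begin{align*}
Y_j(s)&=\int_0^\infty\!\!\intR\beta_0(y)\beta(u)\,\overline{J_{t_j}(\ba(y)\bw(u))}\,y^{s-\frac12}\,\frac{du\,dy}{y^2},\\
Z(s)&=\int_0^\infty\beta(z)\,e^{-2iTz}z^{2s-1}\frac{dz}z.
\end{align*}
Both $Y_j$ and $Z$ are entire, so \eqref{eq:unfolded} holds throughout $\mathrm{Re}(s)>\frac13$.

\subsection{The integrals at the special point}
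Put $t=t_j\in(T,2T]$ and $s=\frac12+it$. We insert Lemma \ref{lem:jacquet} into $Y_j$. The factor $y^{-it}$ from $\overline{J_t}$ cancels $y^{s-\frac12}=y^{it}$, which is where the special point is used. We are left with
\[
Y_j(\tfrac12+it)=\overline{\theta(t)}\int_0^\infty\beta_0(y)y^{-3/2}dy\intR\beta(u)\,du+O(t^{-1}).
\]
The two integrals are fixed positive numbers. Hence $|Y_j(\frac12+it)|\asymp T^{-1/2}$ for large $T$.

Next let $\tau=t/T\in[1,2]$. The substitution $z\to\tau z$ gives
\[
Z(\tfrac12+it)=\tau^{2it}\int_0^\infty\frac{\beta(\tau z)}z\,e^{2it(\log z-z)}\,dz.
\]
The phase $\log z-z$ has one critical point, at $z=1$, where its second derivative is $-1$. The amplitude is supported in $[\frac14,3]$, has derivatives bounded uniformly in $\tau$, and equals $1$ at $z=1$. The stationary phase formula \cite[Theorem 7.7.5]{Ho} therefore gives
\[
|Z(\tfrac12+it)|=\sqrt{\pi/t}+O(t^{-1})\asymp T^{-1/2}.
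\]
Inserting these two estimates and $|c_j|=\frac12\alpha_j^{1/2}$ into \eqref{eq:unfolded} proves (iii). This completes the proof of Proposition \ref{prop:period}, and with it Theorem \ref{thm:main}. \qed

\end{document}
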